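\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\R^{d\times d}_{\rm sym}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

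\begin{document}

\title[Linearisation and homogenisation of cohesive energies]{Linearisation and stochastic homogenisation of cohesive energies with unconstrained rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the small-strain $\Gamma$-limit of frame indifferent free-discontinuity energies whose surface density is proportional to the crack opening, with no second-gradient regularisation and no constraint on rotations. In general the limit is not the linearised model. Finite rotations survive in thin bands and reduce the compressive strength, in every direction, to the strength of the weakest plane. We compute the limit explicitly for all anisotropies in the plane and for ellipsoidal anisotropies in all dimensions. In every dimension, the linearised model of a homogeneous material is correct if and only if the surface density is isotropic. For stationary ergodic materials we identify the simultaneous limit of linearisation and homogenisation when displacements are small compared to the microstructure, and we show that this condition is sharp.
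\end{abstract}

\maketitle

\section{Introduction}

Variational theories of fracture assign to a deformation $y\colon U\to\R^d$ an energy
\begin{equation}\label{intro1}
\int_U W(x,\nabla y)\dx+\int_{J_y}g(x,[y],\nu_y)\dd\Hd ,
\end{equation}
where $J_y$ is the crack, $\nu_y$ its normal, and $[y]$ its opening. For brittle materials \cite{FM} the density $g$ does not depend on $[y]$, while in cohesive models \cite{Bar} it grows with the opening. The physical energy is frame indifferent. In practice, however, one mostly uses its geometrically linear counterpart, where $W$ is replaced by a quadratic form in the symmetrised gradient of the displacement. Two basic questions are whether this replacement is justified for small displacements, and whether it is compatible with homogenisation.

Without cracks both answers are positive. {\sc Dal Maso, Negri, and Percivale} \cite{DNP} derived linear elasticity from the rigidity estimate of \cite{FJM}, and linearisation commutes with periodic and stochastic homogenisation \cite{MN,GN}. The derivation extends to energies with growth $p>1$ \cite{ADD}. At $p=1$ the rigidity estimate is false \cite{CFM}. Griffith energies were linearised in the plane in \cite{F17}, and with a second-gradient term in all dimensions in \cite{F20}.

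For densities depending on the opening, the available results restrict the rotations. {\sc Donnarumma and Friedrich} \cite{DF} combine stochastic homogenisation and linearisation for bounded densities in a regime of asymptotically piecewise rigid deformations. They use a second-gradient term, and they admit only deformation gradients which are uniformly close to the identity. {\sc Friedrich, Matias, and Zappale} \cite{FMZ} linearise energies of structured deformations, again with second-order terms. For energies which are geometrically linear from the outset, we refer to \cite{BDV} for relaxation and to \cite{DD} for homogenisation.

In this paper we impose no restriction on rotations, and we find that the answer changes. We consider
\begin{equation}\label{intro2}
\frac1{\delta^\gamma}\int_U W\Big(\frac x\eps,\nabla y\Big)\dx+\frac1\delta\int_{J_y}\varphi\Big(\frac x\eps,\nu_y\Big)|[y]|\dd\Hd,\qquad y=\id+\delta u,
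\end{equation}
with random $W$ and $\varphi$. Every frame indifferent density $g$ which is one-homogeneous in the opening has this form, and $\varphi(\nu)$ is the strength of the planes with normal $\nu$. For $\gamma=2$ elasticity persists in the limit, while $\gamma>2$ is the asymptotically rigid regime of \cite{DF}.

\textbf{The small-strain limit:} Suppose first that the material is homogeneous. The formally linearised energy relaxes to a model of Hencky plasticity whose admissible stresses are
\[
K=\{\sigma\in\Sym\colon |\sigma\nu|\le\varphi(\nu)\ \text{for all }\nu\in\Sd\}.
\]
In Theorem \ref{th:main} we show that the $\Gamma$-limit of \eqref{intro2} is instead the Hencky model with admissible stresses
\[
K_*=\big\{\sigma\in K\colon \text{all eigenvalues of $\sigma$ are at least }-\min\nolimits_{\Sd}\varphi\big\}.
\]
This holds for every norm $\varphi$ if $d=2$, and for $\varphi(\nu)=|\mathbb A\nu|$ in every dimension. Thus a law which treats tension and compression alike produces a limit which does not, and the linearised model can overestimate the compressive strength by an arbitrarily large factor. For every norm and in every dimension, the linearised model is the limit if and only if $\varphi$ is isotropic (Corollary \ref{cor:valid}).

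The loss of strength is caused by bands of volume fraction of order $\delta$, in which the material rotates by a finite angle and slips along its weakest planes. Kink bands of this kind are familiar from the compressive failure of composites \cite{Bud} and from single-slip plasticity \cite{CT}. The main content of the theorem is that no other mechanism does better.

\textbf{Stochastic homogenisation:} For stationary ergodic materials and $\delta/\eps\to0$, the limit is obtained almost surely by first replacing $K$ with $K_*$ at each point and then homogenising. For locally isotropic materials, homogenisation and linearisation therefore commute in this regime. The condition $\delta/\eps\to0$ is sharp, already for an isotropic laminate (Example \ref{ex:sharp}). The same mechanism shows that the constraint on rotations in \cite{DF} cannot be removed (Example \ref{ex:bounded}).

\textbf{Strategy of the proof:} If $R$ is the rotation closest to $\nabla y$, the linear strain of $u$ contains the term $\delta^{-1}(R-\I)^s$. This term costs no elastic energy, is bounded only in $L^1$, and does not vanish in the limit. Its work against a stress $\sigma$ has the right sign if the two smallest eigenvalues of $\sigma$ have a nonnegative sum, a condition known from traction problems \cite{MPT}. Such stresses do not even control hydrostatic compression.

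We use that the term concentrates on a set of small measure. Proposition \ref{prop:band} shows that concentrations of symmetrised gradients act as superpositions of strains $a\odot n$. On these strains the above stresses suffice, by an algebraic argument (Lemma \ref{lem:alg}). Proposition \ref{prop:band} is a variant of the vanishing mass conjecture of {\sc Bouchitt\'e} \cite{Bou}, which was studied in \cite{BIR} and proved for first-order operators by {\sc Gennaioli and Rindler} \cite{GR}. We do not claim this principle as new. We give a self-contained proof of the form we need, by an extreme point argument combined with the Fourier multiplier technique of {\sc De Philippis and Rindler} \cite{DR}. A further truncation (Lemma \ref{lem:trunc}) yields the sharp range $\delta\ll\eps$.

Three cases remain open. For $d\ge3$ and non-ellipsoidal $\varphi$ we do not identify the limit. We do not identify it for $\eps\lesssim\delta$ either. For bounded cohesive laws we only give the counterexample mentioned above.

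Section \ref{sec:not} fixes notation and Section \ref{sec:set} states the results. Section \ref{sec:conc} treats concentrations, and Section \ref{sec:proof} contains the proofs of the main results. The examples are computed in the appendix.

\section{Notation}\label{sec:not}

Let $d\ge2$. We write $H^s$ for the symmetric part of a matrix, $a\odot n=(a\otimes n)^s$, and
\[
\Lambda=\{a\odot n\colon a,n\in\R^d\}.
\]
For $\sigma\in\Sym$ and $t\in\R$, the inequality $\sigma\ge t$ means that $\sigma-t\I$ is positive semidefinite. The Lebesgue measure of a set $A$ is $|A|$, and $tB$ is the ball concentric with $B$ with $t$ times its radius. Integrable functions are identified with measures, and $\mathcal M\mu$ is the centred maximal function of $\mu$.

We refer to \cite{AFP,Tem} for the spaces $SBV$ and $BD$. For $u\in BD(U)$ we write $Eu=e(u)\mathcal L^d+E^su$. If $f$ is convex with linear growth and recession function $f^\infty$, we set
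\[
\int_Uf(Eu)=\int_Uf(e(u))\dx+\int_Uf^\infty\Big(\frac{\mathrm dE^su}{\mathrm d|E^su|}\Big)\dd|E^su| .
\]
An \emph{infinitesimal rigid motion} is an affine map $a$ with $e(a)=0$.

A \emph{Whitney covering} of an open set $O$ of finite measure consists of balls $B_i=B_{r_i}(x_i)$ with $r_i=\dist(x_i,O^c)/(100\sqrt d)$, and of a partition of unity $\phi_i\in C^\infty_c(B_i;[0,1])$ of $O$ with $|\nabla\phi_i|\le C/r_i$. The balls $B_i^*=10\sqrt d\,B_i\subset O$ have bounded overlap, and the radii of intersecting balls $B_i$ differ by at most a factor $2$; see \cite{Ste}. If $0\le\mu\in L^1(\R^d)$ and $O=\{\mathcal M\mu>L\}$, then
\begin{equation}\label{whit}
|O|\le C\mu(\R^d)/L,\qquad \mu(B_i^*)\le CLr_i^d,\qquad \mu\le L\ \text{ a.e.\ in }O^c .
\end{equation}

We use three known estimates. In the first two, $U$ is a bounded connected Lipschitz domain.
\begin{enumerate}
\item[(R)] For $1<p<\infty$ and $w\in W^{1,p}(U;\R^d)$ there is $Q\in SO(d)$ with $\|\nabla w-Q\|_{L^p}\le C\|\dist(\nabla w,SO(d))\|_{L^p}$; see \cite{FJM,CDM}.
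\item[(K1)] For $u\in BD(U)$ there is an infinitesimal rigid motion $a$ with $\|u-a\|_{L^1}\le C|Eu|(U)$. Moreover, $BD(U)$ embeds compactly into $L^1$; see \cite{Tem}.
\item[(K2)] Let $D$ be a cube of side $r$, let $D'$ be the concentric cube of side $r/2$, and let $u\in SBD(D)$. There are a set $\Theta$ and an infinitesimal rigid motion $a$ with $|\Theta|\le Cr\Hd(J_u)$ and $\|u-a\|_{L^1(D'\setminus\Theta)}\le Cr\|e(u)\|_{L^1(D)}$; see \cite{CCF}.
\end{enumerate}

\section{Setting of the problem and main results}\label{sec:set}

\subsection{Setting of the problem}

Let $U\subset\R^d$ be a bounded connected Lipschitz domain. Let $(\Omega,\mathcal I,\mathbb P)$ be a probability space with a jointly measurable, ergodic group $(\tau_x)_{x\in\R^d}$ of $\mathbb P$-preserving maps. Fix $0<c_1\le c_2$ and an increasing modulus of continuity $\varrho$.

The bulk density $W\colon\Omega\times\R^{d\times d}\to[0,\infty)$ is measurable in $\omega$, continuous in $F$, and satisfies:
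\begin{enumerate}
\item[(W1)] (frame indifference) $W(\omega,RF)=W(\omega,F)$ for $R\in SO(d)$;
\item[(W2)] (bounds) $W(\omega,F)\ge c_1\dist^2(F,SO(d))$, and $\sup_\omega W(\omega,\cdot)$ is locally bounded;
\item[(W3)] (expansion) there is a bounded measurable field $\C(\omega)$ of symmetric linear maps on $\Sym$ such that $\sup_\omega|W(\omega,\I+H)-\frac12\C(\omega)H^s:H^s|=o(|H|^2)$ as $H\to0$.
\end{enumerate}
In particular, $\C$ is uniformly positive definite. The strength $\varphi\colon\Omega\times\R^d\to[0,\infty)$ is measurable and satisfies, for all $\omega\in\Omega$, $x\in\R^d$, and $\nu\in\Sd$:
\begin{enumerate}
\item[($\varphi$1)] (bounds) $\varphi(\omega,\cdot)$ is a norm with $c_1\le\varphi(\omega,\nu)\le c_2$;
\item[($\varphi$2)] (continuity) $|\varphi(\tau_x\omega,\nu)-\varphi(\omega,\nu)|\le\varrho(|x|)$;
\item[($\varphi$3)] (structure) either $d=2$, or $\varphi(\omega,\nu)=|\mathbb A(\omega)\nu|$ with $\mathbb A(\omega)$ symmetric and positive definite.
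\end{enumerate}
Fix $\gamma\ge2$. For $y\in SBV(U;\R^d)$ and $\eps,\delta\in(0,1)$ let
\[
\mathcal E_{\eps,\delta}[\omega](y)=\frac1{\delta^\gamma}\int_UW(\tau_{x/\eps}\omega,\nabla y)\dx+\frac1\delta\int_{J_y}\varphi(\tau_{x/\eps}\omega,\nu_y)\,|[y]|\dd\Hd .
\]
We set $\mathcal F_{\eps,\delta}[\omega](u)=\mathcal E_{\eps,\delta}[\omega](\id+\delta u)$ for $u\in SBV(U;\R^d)$, and $\mathcal F_{\eps,\delta}[\omega]=+\infty$ elsewhere in $L^1(U;\R^d)$.

To describe the limit, let $m(\omega)=\min_{\Sd}\varphi(\omega,\cdot)$ and
\begin{align*}
K(\omega)&=\{\sigma\in\Sym\colon|\sigma\nu|\le\varphi(\omega,\nu)\text{ for all }\nu\in\Sd\},\\
K_*(\omega)&=\{\sigma\in K(\omega)\colon\sigma\ge-m(\omega)\}.
\end{align*}
Put $\theta=1$ if $\gamma=2$ and $\theta=0$ if $\gamma>2$. The local limit density is
\begin{equation}\label{fstar}
f_*(\omega,E)=\max_{\sigma\in K_*(\omega)}\Big(\sigma:E-\frac\theta2\,\C^{-1}(\omega)\sigma:\sigma\Big).
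\end{equation}
Let $\mathcal D$ be the space of measurable $\psi\colon\Omega\to\R^d$ such that $x\mapsto\psi(\tau_x\omega)$ is smooth, with the function and each of its derivatives bounded uniformly in $\omega$. We write $e(\psi)(\omega)$ for the symmetrised gradient of this map at $x=0$. The homogenised density is
\begin{equation}\label{fhom}
f_{\rm hom}(E)=\inf_{\psi\in\mathcal D}\E\big[f_*(\cdot,E+e(\psi))\big].
\end{equation}
It is convex with linear growth. Finally, $\mathcal F_{\rm hom}(u)=\int_Uf_{\rm hom}(Eu)$ for $u\in BD(U)$, and $\mathcal F_{\rm hom}=+\infty$ elsewhere in $L^1(U;\R^d)$.

\subsection{Main results}

Throughout we assume (W1)--(W3) and ($\varphi$1)--($\varphi$2).

\begin{theorem}[Compactness]\label{th:comp}
Let $\delta_j\to0$ and $\sup_j\mathcal E_{\eps_j,\delta_j}[\omega](y_j)<\infty$. Then there are $Q_j\in SO(d)$ and $b_j\in\R^d$ such that $\delta_j^{-1}(Q_j^T(y_j-b_j)-\id)$ is bounded in $BD(U)$, and hence precompact in $L^1(U;\R^d)$.
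\end{theorem}

\begin{theorem}[$\Gamma$-convergence]\label{th:main}
Assume also $(\varphi3)$. There is $\Omega'\in\mathcal I$ with $\mathbb P(\Omega')=1$ such that, for all $\omega\in\Omega'$ and all sequences with $\eps_j\to0$ and $\delta_j/\eps_j\to0$,
\[
\mathcal F_{\eps_j,\delta_j}[\omega]\ \ \Gamma\text{-converges to }\ \mathcal F_{\rm hom}\quad\text{in }L^1(U;\R^d).
\]
The $\Gamma$-$\limsup$ inequality holds without $(\varphi3)$ and for all sequences $\eps_j,\delta_j\to0$.
\end{theorem}

For a homogeneous material $\Omega$ is a point, $\mathcal F_{\eps,\delta}=\mathcal F_\delta$ does not depend on $\eps$, and $f_{\rm hom}=f_*$. In this case let $f_{\rm lin}$ and $\mathcal F_{\rm lin}$ be defined like $f_*$ and $\mathcal F_{\rm hom}$, with $K$ in place of $K_*$. For $\gamma=2$, $\mathcal F_{\rm lin}$ is the relaxation of the formally linearised energy
\[
\int_U\tfrac12\C e(u):e(u)\dx+\int_{J_u}\varphi(\nu_u)|[u]|\dd\Hd .
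\]
Indeed, $\mathcal F_{\rm lin}$ is a lower semicontinuous minorant of this energy, and it is attained by the slips of Lemma \ref{lem:slip}; compare \cite{BDV}.

\begin{corollary}[Validity of the linearised model]\label{cor:valid}
Let $d\ge2$, let the material be homogeneous, and let $\varphi$ be any norm. Then $\mathcal F_\delta$ $\Gamma$-converges to $\mathcal F_{\rm lin}$ as $\delta\to0$ if and only if $\varphi$ is constant on $\Sd$.
\end{corollary}

\begin{remark}[Volume preserving bands]
Like the model in \cite{DF}, our energy does not penalise interpenetration, but the loss of strength does not depend on it. Let $d=2$ and $\mathbb A=\diag(m,m')$ with $m<m'$. The matrix
\[
F=\I+(1,1)\otimes(1,-1)=\begin{pmatrix}0&-1\\1&0\end{pmatrix}+2e_1\otimes e_1
\]
has determinant one. It is a quarter turn combined with a pure slip on the planes with normal $e_1$. Thin bands with gradient $F$ produce the strain $\diag(1,-1)$ at cost $2m$, whereas $f_{\rm lin}^\infty(\diag(1,-1))=m+m'$.
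\end{remark}

The following examples are computed in Appendix \ref{app}.

\begin{example}[The condition $\delta/\eps\to0$ is sharp]\label{ex:sharp}
Let $\Omega=\R/\Z$, $\tau_x\omega=\omega+x_1$, and $\varphi(\omega,\nu)=a(\omega)|\nu|$, with $a$ continuous, positive, and not constant. Here $K_*=K$ at every point. If $\eps_j,\delta_j\to0$ and $\sup_j\eps_j/\delta_j<\infty$, then for every $\omega$ the $\Gamma$-$\limsup$ of $\mathcal F_{\eps_j,\delta_j}[\omega]$ on the unit cube is strictly smaller than $\mathcal F_{\rm hom}$ at some $u$.
\end{example}

\begin{example}[Bounded densities]\label{ex:bounded}
Let $d\in\{2,3\}$ and
\[
f(\zeta,\nu)=\min\{1+|\zeta|,3\}\,|\mathbb A\nu|,\qquad\mathbb A=\diag(1,\dots,1,20).
\]
This density is homogeneous, frame indifferent, and admissible in \cite{DF}. With the constraint on rotations, the limit in \cite[Theorem 3.14]{DF} assigns the energy $60$ to $u=-2e_d\chi_{\{x_d>0\}}$ on the unit cube centred at $0$. Without the constraint, the $\Gamma$-$\limsup$ at $u$ is at most $56$.
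\end{example}

\section{Concentrations of symmetrised gradients}\label{sec:conc}

\subsection{Reduction to bands}

The next result says that a linear inequality which holds on $\Lambda$ also holds, on average, for concentrated strains.

\begin{proposition}\label{prop:band}
For $\eta\in(0,1)$ and $\Gamma\ge1$ there are $\kappa,C_\eta>0$, depending only on $\eta,\Gamma,d$, with the following property. Let $h\colon\Sym\to\R$ be convex and positively one-homogeneous with $0\le h\le\Gamma|\cdot|$. Let $\sigma\in\Sym$ satisfy $|\sigma|\le\Gamma$ and
\[
\sigma:E\le h(E)\qquad\text{for all }E\in\Lambda .
\]
Let $B$ be a ball of radius $r$, let $\phi\in C^1_c(B;[0,1])$ with $|\nabla\phi|\le\Gamma/r$, and let $A$ be a Borel set with $|A\cap2B|\le\kappa r^d$. Then every $v\in C^\infty(2B;\R^d)$ with $e(v)\in L^1$ satisfies
\begin{equation}\label{band}
\int\phi\,\big(\sigma:e(v)-h(e(v))\big)\dx\le\eta\int_{2B}|e(v)|\dx+C_\eta\int_{2B\setminus A}|e(v)|\dx .
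\end{equation}
\end{proposition}

\begin{proof}
The admissible functions $h$ are equi-Lipschitz. Hence there are finitely many convex one-homogeneous functions $h'$ such that each $h$ satisfies $h\le h'\le h+\eta|\cdot|$ for one of them. We may therefore fix $h$. We also assume that $\Gamma$ exceeds the constant in the gradient bound for Whitney partitions of unity.

For smooth $v$ put $\mu_v=|e(v)|$ and $Y_v=(e(v),h(e(v)))$, so that $|Y_v|\le C\mu_v$. For a sequence $v_j$ we write $\mu_j$ and $Y_j$. We call a sequence of smooth maps \emph{concentrating} in an open set $V$ if $\mu_j(V)$ is bounded and there are sets $A_j$ with $|A_j|\to0$ and $\mu_j(V\setminus A_j)\to0$.

Let $\mathcal C$ be the set of all $z\in\Sym\times\R$ for which some concentrating sequence in $B_2=B_2(0)$ satisfies
\begin{equation}\label{defC}
\mu_j(B_1)=1,\qquad\mu_j(B_2)\le4^{d+1},\qquad Y_j-z\mu_j\overset{*}{\rightharpoonup}0\ \text{ in }B_2 .
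\end{equation}
This set is bounded, and it is closed by a diagonal argument. It is nonempty, as one sees by mollifying a jump across a plane. Let $\hat{\mathcal C}$ be its convex hull.

\emph{Step 1 (Blow-up):} Let $(v_j)$ be concentrating in $V$, with $\mu_j\overset*\rightharpoonup\mu$ and $Y_j\overset*\rightharpoonup Y$. We claim that $\frac{\mathrm dY}{\mathrm d\mu}\in\mathcal C$ holds $\mu$-a.e.

Indeed, $\mu$-a.e.\ $x$ is a Lebesgue point of $\frac{\mathrm dY}{\mathrm d\mu}$ with $\liminf_{r\to0}r^{-d}\mu(B_r(x))>0$. At such a point there are radii $r_k\to0$ with $\mu(B_{3r_k}(x))\le4^d\mu(B_{r_k}(x))$. For each $k$ choose $j(k)$ large, rescale $v_{j(k)}$ from $B_{2r_k}(x)$ to $B_2$, and normalise the mass of $B_1$ to one. If $j(k)$ grows fast enough, the resulting sequence is concentrating and satisfies \eqref{defC} with $z=\frac{\mathrm dY}{\mathrm d\mu}(x)$.

\emph{Step 2 (Quantitative form):} For every $\eta>0$ there are $\kappa$ and $C_\eta$ such that, for $B,\phi,A,v$ as in the statement,
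\begin{equation}\label{quant}
\dist\Big(\int\phi\,Y_v\dx,\ \Big(\int\phi\,\mu_v\dx\Big)\hat{\mathcal C}\Big)\le\eta\,\mu_v(2B)+C_\eta\,\mu_v(2B\setminus A).
\end{equation}
Otherwise there are counterexamples with $\kappa=1/j$ and $C_\eta=j$. By scaling we may assume $B=B_1$ and $\mu_j(B_2)=1$. The left-hand side is bounded, so the sequence is concentrating. Along a subsequence, $\phi_j$ converges uniformly and $\mu_j,Y_j$ converge weakly$*$. By Step 1 the left-hand side tends to zero. This is a contradiction, since it exceeds $\eta$.

\emph{Step 3 (Decomposition at an extreme point):} Let $z=(P,s)$ be an extreme point of $\hat{\mathcal C}$. Then $z\in\mathcal C$, and we choose $v_j$ and $A_j$ as in \eqref{defC}. Fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $B_{3/2}$. Jensen's inequality gives $h(\int\chi e(v_j)\dx)\le\int\chi h(e(v_j))\dx$, and therefore
\begin{equation}\label{jensen}
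h(P)\le s .
\end{equation}

Extend $\mu_j$ by zero and choose $L_j\to\infty$ with $L_j|A_j|\to0$. Let $O_j=\{\mathcal M\mu_j>L_j\}$. By \eqref{whit},
\[
|O_j|\to0,\qquad\mu_j(B_2\setminus O_j)\le L_j|A_j|+\mu_j(B_2\setminus A_j)\to0 .
\]
Consider the balls $B_i$ of a Whitney covering of $O_j$ which meet $\supp\chi$ and satisfy $m_i:=\int\phi_i\mu_j\dx>0$. Their radii tend to zero uniformly. Put
\[
z_i=(P_i,s_i)=\frac1{m_i}\int\phi_iY_j\dx,\qquad\pi_j=\sum_i\chi(x_i)\,m_i\,\delta_{z_i},
\]
where $\delta_{z_i}$ is the Dirac mass. The measures $\pi_j$ have bounded mass and uniformly bounded support.

The balls with $|A_j\cap2B_i|>\kappa r_i^d$ have total volume at most $C|A_j|/\kappa$. By \eqref{whit} their total mass is at most $CL_j|A_j|/\kappa$, which tends to zero. On the other balls we apply \eqref{quant}. Summing, and letting first $j\to\infty$ and then $\eta\to0$, we obtain
\[
\int\dist(z',\hat{\mathcal C})\dd\pi_j(z')\to0 .
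\]
On the other hand, by \eqref{defC},
\[
\int(z'-z)\dd\pi_j(z')=\int\chi\,(Y_j-z\mu_j)\dx+o(1)\to0 .
\]
Since $z$ is extreme, every limit point of $\pi_j$ is a multiple of $\delta_z$. Thus $\sum_i\chi(x_i)m_i|P_i-P|\to0$. Consequently
\begin{equation}\label{atoms}
D_j:=\chi\,\big(e(v_j)-P\mu_j\big)=\sum_ib_i+o(1)\quad\text{in }L^1,\qquad b_i:=\chi(x_i)\phi_i\,\big(e(v_j)-P_i\mu_j\big).
\end{equation}
Each $b_i$ has mean zero and is supported in $B_i$, and $\sum_i\|b_i\|_{L^1}\le C$.

\emph{Step 4 (Extreme points satisfy $P\in\Lambda$):} Suppose $P\notin\Lambda$. Let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$. For symmetric $H$, we have $\Pi_\xi H\Pi_\xi=0$ if and only if $H=a\odot\xi$ for some $a$. Hence
\[
H\mapsto\frac{(\Pi_\xi P\Pi_\xi):H}{|\Pi_\xi P\Pi_\xi|^2}
\]
is a smooth zero-homogeneous multiplier. The associated Calder\'on--Zygmund operator $\mathcal T$ annihilates $e(w)$ for $w\in C_c^\infty$, and $\mathcal T(Pg)=g$ for scalar $g$.

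By (K1), after subtracting infinitesimal rigid motions and passing to a subsequence, $v_j$ converges in $L^1(B_2)$. We apply $\mathcal T$ to the identity $e(\chi v_j)=P\chi\mu_j+D_j+v_j\odot\nabla\chi$ and obtain
\begin{equation}\label{mult}
\chi\mu_j=-\mathcal TD_j-\mathcal T(v_j\odot\nabla\chi).
\end{equation}
The kernel of $\mathcal T$ is smooth away from the origin. Therefore the last term converges uniformly on $B_{5/4}$ to some function $g$.

Since $D_j\overset*\rightharpoonup0$ with fixed compact support, $\mathcal TD_j\to0$ in the sense of distributions. It also tends to zero in measure. For the $o(1)$ term in \eqref{atoms} this follows from the weak $(1,1)$ estimate. For the sum, and any $\lambda\ge2$, we have
\[
\Big|\bigcup\nolimits_i\lambda B_i\Big|\le C\lambda^d|O_j|\to0,\qquad\sum_i\int_{(\lambda B_i)^c}|\mathcal Tb_i|\dx\le\frac C\lambda ,
\]
where the second bound uses that $b_i$ has mean zero; see \cite{Ste}.

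By \eqref{mult}, $\mu_j$ thus converges on $B_{5/4}$ to one and the same function, both in measure and in the sense of distributions. As the sequence is concentrating, $\mu_j\to0$ in measure. Hence $\mu_j\to0$ in the sense of distributions in $B_{5/4}$, contradicting $\mu_j(B_1)=1$.

\emph{Step 5 (Conclusion):} By Step 4 and \eqref{jensen}, every extreme point of $\hat{\mathcal C}$ satisfies $\sigma:P\le h(P)\le s$. Hence $\sigma:P\le s$ on all of $\hat{\mathcal C}$. Now \eqref{band} follows from \eqref{quant}, after renaming $\eta$.
\end{proof}

\subsection{A truncation result}

To apply Proposition \ref{prop:band} with oscillating coefficients, we need concentrations to take place below the scale $\eps$. The next lemma removes those which do not. It is in the spirit of the decomposition lemma of \cite{FMP}, and the use of (K2) on a Whitney covering goes back to \cite{CCI}.

\begin{lemma}\label{lem:trunc}
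Let $U'\subset\subset U''$ be bounded open sets, $\eps_j\to0$, and $T_j\to\infty$. Let $\mu_j\ge0$ be bounded in $L^1(\R^d)$, and let $v_j\in C^\infty(U'';\R^d)$ satisfy $|e(v_j)|\le\mu_j$. For large $j$ there are $\zeta_j\in C^\infty(\R^d;[0,1])$ and $w_j\in C^\infty(U';\R^d)$ such that
\begin{enumerate}
\item[(i)] $\eps_j|\nabla\zeta_j|\le C$ and $|\{\zeta_j\ne1\}|\to0$;
\item[(ii)] $\mu_j(B_r(x))\le CT_jr^{d-1}$ whenever $\zeta_j(x)\ne0$ and $r\ge\eps_j$;
\item[(iii)] $\|w_j-v_j\|_{L^1(U')}+\|e(w_j)-\zeta_je(v_j)\|_{L^1(U')}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $j$. Let $N=N(d)$ be a large constant, to be fixed in Step 2.

\emph{Step 1 (The cut-off):} Call a ball of radius $r$ \emph{$s$-heavy} if $r\ge\eps$ and its $\mu$-measure exceeds $sr^{d-1}$. Let $O_s$ be the union of the $s$-heavy balls. These sets decrease in $s$, and Vitali's covering lemma gives $|O_s|\le Cs^{-d/(d-1)}$. Among the levels $N^l\sqrt T\le T$, $l\in\mathbb N$, we can therefore choose $s$ with
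\begin{equation}\label{pigeon}
\mu(O_s\setminus O_{Ns})\le C/\log T .
\end{equation}
Take a Whitney covering of $O_s$ and set
\[
I=\{i\colon r_i\ge\eps\},\qquad\zeta=1-\sum_{i\in I}\phi_i .
\]
Then (i) holds. If $\zeta(x)\neq0$, then $\dist(x,O_s^c)\le C\eps$. A ball which meets $O_s^c$ is not $s$-heavy, and this gives (ii). For the same reason,
\begin{equation}\label{light}
\mu(B_r(x_k))\le Csr^{d-1}\qquad\text{for }k\in I,\ r\ge r_k .
\end{equation}

\emph{Step 2 (Rigid motions):} Let $k\in I$ be such that $B_k$ meets $U'$. Since $|O_s|\to0$, we have $B_k^*\subset\subset U''$ for large $j$.

If an $Ns$-heavy ball of radius $r$ meets $B_k^*$, then \eqref{light} gives $Nr^{d-1}\le C(r+r_k)^{d-1}$. For large $N$ this implies $r\le r_k/4$. In particular, there is no such ball if $r_k\le2\eps$.

By Vitali's lemma, $O_{Ns}\cap B_k^*$ is covered by the union $S_k$ of the fivefold dilations of finitely many disjoint $Ns$-heavy balls meeting $B_k^*$. By \eqref{light}, their radii satisfy $\sum r^{d-1}\le Cr_k^{d-1}/N$. We apply (K2) to $v\chi_{S_k^c}$ on the cube with centre $x_k$ and side $12r_k$. This gives an infinitesimal rigid motion $a_k$ and a set $\Theta_k\supset S_k$ with
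\begin{equation}\label{ak}
|\Theta_k|\le\frac{Cr_k^d}N,\qquad\|v-a_k\|_{L^1(3B_k\setminus\Theta_k)}\le Cr_km_k,\qquad m_k:=\mu(B_k^*\setminus O_{Ns}).
\end{equation}
Moreover, $|\Theta_k|=0$ if $r_k\le2\eps$.

If $B_i$ meets $B_k$, then $3B_i\cap3B_k$ contains a ball of radius $r_k$. We fix $N$ so large that $\Theta_i\cup\Theta_k$ covers at most half of this ball. Since $a_i-a_k$ is affine, \eqref{ak} yields
\begin{equation}\label{aik}
\|a_i-a_k\|_{L^1(B_k)}\le Cr_k(m_i+m_k).
\end{equation}
Comparing $a_k$ in the same way with the rigid motion given by (K1) on $3B_k$, we also get $\|v-a_k\|_{L^1(B_k)}\le Cr_k\mu(B_k^*)$.

\emph{Step 3 (The modified function):} On $U'$ set $w=\zeta v+\sum_{i\in I}\phi_ia_i$. Then
\[
\|w-v\|_{L^1(U')}\le C\mu(\R^d)\sup_kr_k\to0 .
\]
Outside $\bigcup_{k\in I}B_k$ we have $e(w)=\zeta e(v)$. On $B_k\cap U'$ with $k\in I$ we have
\[
e(w)-\zeta e(v)=(v-a_k)\odot\nabla\zeta+\sum_{i\in I}(a_i-a_k)\odot\nabla\phi_i .
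\]
The first term vanishes unless $B_k$ meets a ball of radius less than $\eps$. In that case $r_k\le2\eps$ and $|\Theta_k|=0$. Hence \eqref{ak}, \eqref{aik}, and the bounded overlap give
\[
\|e(w)-\zeta e(v)\|_{L^1(U')}\le C\sum_km_k\le C\mu(O_s\setminus O_{Ns}).
\]
This tends to zero by \eqref{pigeon}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Compactness}

Let $y=\id+\delta u\in SBV(U;\R^d)$, and let $R(x)\in SO(d)$ be a measurable choice of a rotation closest to $\nabla y(x)$. Write $\nabla y=R+\delta G$. Then
\begin{equation}\label{split}
Eu=G^s\mathcal L^d+p,\qquad p:=q\mathcal L^d+E^su,\qquad q:=\frac{(R-\I)^s}\delta=-\frac{(R-\I)^T(R-\I)}{2\delta}.
\end{equation}
If $\mathcal E_{\eps,\delta}[\omega](y)\le C_0$, then
\begin{equation}\label{apriori}
\|G\|_{L^2}^2\le C\delta^{\gamma-2},\qquad|D^su|(U)\le C .
\end{equation}

\begin{lemma}\label{lem:rig}
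Let $\mathcal E_{\eps,\delta}[\omega](y)\le C_0$ and let $\delta$ be small. The following holds with constants independent of $\eps$, $\delta$, and $\omega$.
\begin{enumerate}
\item[(i)] If $\|u\|_{L^1}\le C_0$, then $\int_U|R-\I|^{3/2}\dx\le C\delta$ and $|Eu|(U)\le C$.
\item[(ii)] There are $Q\in SO(d)$ and $b\in\R^d$ with $\|y-Qx-b\|_{L^1}\le C\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\nu=\delta|G|\mathcal L^d+|D^sy|$ on $U$ has mass at most $C\delta$, and $|Dy|\le\sqrt d\,\mathcal L^d+\nu$. Let $V=\{x\in U\colon\mathcal M\nu(x)\le1\}$, so that $|U\setminus V|\le C\delta$. On a Lipschitz domain one has, outside a null set, the standard estimate
\[
|y(x)-y(x')|\le C|x-x'|\big(\mathcal M|Dy|(x)+\mathcal M|Dy|(x')\big).
\]
Thus $y$ agrees a.e.\ on $V$ with a $C$-Lipschitz map $w$ on $U$, and $\nabla w=\nabla y$ a.e.\ on $V$. As $\nabla w$ is bounded,
\[
\int_U\dist^{3/2}(\nabla w,SO(d))\dx\le C\int_V\delta|G|\dx+C|U\setminus V|\le C\delta .
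\]
By (R) with $p=3/2$ and Poincar\'e's inequality, there are $Q$ and $b$ with
\begin{equation}\label{rig}
\int_U|R-Q|^{3/2}\dx\le C\delta,\qquad|y-Qx-b|\le C\delta^{2/3}\ \text{ on a set of measure }\tfrac34|U| .
\end{equation}

In case (i), we also have $|y-x|\le C\delta$ on a set of measure $\frac34|U|$. Hence the affine map $Qx+b-x$ is $O(\delta^{2/3})$ on a set of measure $\frac12|U|$, and so $|Q-\I|\le C\delta^{2/3}$. This proves the first bound. The second follows from \eqref{split}, \eqref{apriori}, and $|q|\le C\delta^{-1}|R-\I|^{3/2}$.

For (ii), frame indifference allows us to assume $Q=\I$ and $b=0$ in \eqref{rig}. As before, $|Eu|(U)\le C$. By (K1) there are a skew-symmetric $S$ and $b'\in\R^d$ with $\|y-x-Sx-b'\|_{L^1}\le C\delta$. Comparison with \eqref{rig} gives $|S|\le C\delta^{2/3}$. Hence $|\exp(S)-\I-S|\le C\delta^{4/3}$, and (ii) holds with $\exp(S)$ and $b'$.
\end{proof}

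\begin{proof}[Proof of Theorem \ref{th:comp}]
Choose $Q_j,b_j$ by Lemma \ref{lem:rig}(ii), and apply Lemma \ref{lem:rig}(i) to $Q_j^T(y_j-b_j)$.
\end{proof}

\subsection{Admissible stresses}

Let $K_+(\omega)$ be the set of those $\sigma\in K(\omega)$ whose two smallest eigenvalues have a nonnegative sum. Let
\[
h(\omega,E)=\max_{\sigma\in K_+(\omega)}\sigma:E\ge0
\]
be its support function. For $R\in SO(d)$, the matrix $-(R-\I)^s$ is a nonnegative combination of orthogonal projections of rank two. Therefore
\begin{equation}\label{calib}
h(\omega,(R-\I)^s)=0,\qquad h(\omega,a\odot\nu)\le\varphi(\omega,\nu)|a|\quad\text{for }a\in\R^d,\ \nu\in\Sd .
\end{equation}
By ($\varphi$1) and ($\varphi$2),
\begin{equation}\label{cont}
K_\bullet(\tau_x\omega)\subset\big(1+\varrho(|x|)/c_1\big)K_\bullet(\omega)\qquad\text{for }K_\bullet\in\{K_*,K_+\}.
\end{equation}

The next lemma is the only place where ($\varphi$3) is used.

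\begin{lemma}\label{lem:alg}
Assume $(\varphi3)$. Then $\sigma:E\le h(\omega,E)$ for all $\sigma\in K_*(\omega)$ and $E\in\Lambda$.
\end{lemma}

\begin{proof}
We drop $\omega$. Let $E=a\odot n$ with $|n|=1$, and let $E_t=E+t\I$ with $t>0$. Let $\sigma$ maximise $\sigma:E_t$ over $K_*$. It suffices to show that $\sigma\in K_+$, since we can then let $t\to0$.

Let $V$ be spanned by the eigenvectors of $\sigma$ with eigenvalues less than $m$, and let $V_-=\ker(\sigma+m\I)\subset V$. If $\dim V\le1$, then $\sigma\in K_+$ because $\sigma\ge-m$. Suppose that $\dim V\ge2$.

Call $\nu\in\Sd$ a contact direction if $|\sigma\nu|=\varphi(\nu)$. The zero matrix satisfies all constraints strictly, so the Lagrange multiplier rule applies. It gives finitely many contact directions $\nu_l$, numbers $t_l\ge0$, and a matrix $Z\ge0$ with
\begin{equation}\label{kkt}
E_t=\sum_lt_l\,(\sigma\nu_l)\odot\nu_l-Z .
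\end{equation}

Let $\mathcal N$ be the span of the contact directions. We claim that $\mathcal N\cap V\subset V_-$. For $\xi\in V$ we have $|\sigma\xi|\le m|\xi|$, with equality only if $\xi\in V_-$. If $d=2$, then $V=\R^2$, so every contact direction lies in $V_-$. In the ellipsoidal case, $\mathcal N$ is the kernel of the positive semidefinite matrix $\mathbb A^2-\sigma^2$. Hence $|\sigma\xi|=|\mathbb A\xi|\ge m|\xi|$ on $\mathcal N$. The claim follows in both cases.

By the claim,
\[
\dim\big((\sigma+m\I)\mathcal N\big)=\dim\mathcal N-\dim(\mathcal N\cap V)\le d-\dim V\le d-2 .
\]
So the orthogonal complement $X$ of $(\sigma+m\I)\mathcal N$ has dimension at least two. For $\xi\in X$ we have $\sigma\nu_l\cdot\xi=-m\,\nu_l\cdot\xi$, and \eqref{kkt} gives
\[
E_t\xi\cdot\xi=-m\sum_lt_l(\nu_l\cdot\xi)^2-Z\xi\cdot\xi\le0 .
\]
But $X$ contains a unit vector $\xi\perp n$, for which $E_t\xi\cdot\xi=t>0$. This is a contradiction.
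\end{proof}

We now choose the event $\Omega'$. The functional $H\mapsto\E[f_*(\cdot,H)]$ is convex and Lipschitz on $L^1(\Omega;\Sym)$. By Fenchel duality,
\begin{equation}\label{dual}
f_{\rm hom}(E)=\max_\sigma\big(\bar\sigma:E-c(\sigma)\big),\qquad\bar\sigma:=\E[\sigma],\quad c(\sigma):=\tfrac\theta2\,\E[\C^{-1}\sigma:\sigma].
\end{equation}
Here $\sigma$ ranges over the measurable fields with $\sigma(\omega)\in K_*(\omega)$ and $\E[\sigma:e(\psi)]=0$ for all $\psi\in\mathcal D$.

For such $\sigma$ and a standard mollifier $\rho_r$, consider
\[
\big(1+\varrho(r)/c_1\big)^{-1}\int\rho_r(x)\,\sigma(\tau_x\omega)\dx .
\]
By \eqref{cont} this field is again admissible, and it converges to $\sigma$ in $L^2(\Omega)$ as $r\to0$. Its realisations are smooth, have bounded gradient, and are almost surely divergence-free. Hence there is a countable family $\mathcal S$ of such smooth fields with
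\begin{equation}\label{dualS}
f_{\rm hom}(E)=\sup_{\sigma\in\mathcal S}\big(\bar\sigma:E-c(\sigma)\big)\qquad\text{for all }E .
\end{equation}
For every rational $E$ we also fix a minimising sequence in \eqref{fhom}.

By the ergodic theorem, each $g\in L^\infty(\Omega)$ satisfies $g(\tau_{x/\eps}\omega)\overset*\rightharpoonup\E[g]$ in $L^\infty(\R^d)$, almost surely. Let $\Omega'$ be an event of full probability on which the fields in $\mathcal S$ are divergence-free, and on which this convergence holds for the functions $\sigma$, $\C^{-1}\sigma:\sigma$, and $f_*(\cdot,E+e(\psi))$ of our countable families. From now on $\omega\in\Omega'$ is fixed.

\subsection{The lower bound}

\begin{proof}[Proof of the $\Gamma$-$\liminf$ inequality]
Let $u_j\to u$ in $L^1$ with $\sup_j\mathcal F_{\eps_j,\delta_j}[\omega](u_j)<\infty$. By Lemma \ref{lem:rig}(i), $u\in BD(U)$. Let $\mathcal F^{\rm b}_j$ and $\mathcal F^{\rm s}_j$ be the bulk and surface parts of the energy of $u_j$. We use the notation of \eqref{split} with an index $j$. We also abbreviate $h_x=h(\tau_{x/\eps_j}\omega,\cdot)$ and $\C_x=\C(\tau_{x/\eps_j}\omega)$.

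Take finitely many $\sigma_k\in\mathcal S$ and $\chi_k\in C_c^\infty(U)$ with $\chi_k\ge0$ and $\sum_k\chi_k\le1$. Choose open sets $U'\subset\subset U''\subset\subset U$ with $\supp\chi_k\subset U'$, and put
\[
\Sigma_j(x)=\sum_k\chi_k(x)\,\sigma_k(\tau_{x/\eps_j}\omega).
\]
Then $\Sigma_j(x)\in K_*(\tau_{x/\eps_j}\omega)$ and $|\nabla\Sigma_j|\le C/\eps_j$.

\emph{Step 1 (Bulk energy):} We show that
\begin{equation}\label{bulk}
\int\Sigma_j:G_j\dx\le\mathcal F_j^{\rm b}+\sum_kc(\sigma_k)\int\chi_k\dx+o(1).
\end{equation}
If $\gamma>2$, this follows from \eqref{apriori}. Let $\gamma=2$. On the set $\{|G_j|\le\delta_j^{-1/2}\}$, (W1), (W3), and Young's inequality give
\[
\delta_j^{-2}W(\tau_{x/\eps_j}\omega,\nabla y_j)\ge\Sigma_j:R_j^TG_j-\tfrac12\C_x^{-1}\Sigma_j:\Sigma_j-o(1)|G_j|^2 .
\]
The integral of $|G_j|$ over the complement of this set tends to zero. Also $R_j^TG_j-G_j\to0$ in $L^1$, since $R_j\to\I$ in $L^2$. Now \eqref{bulk} follows from the convexity of $\sigma\mapsto\C_x^{-1}\sigma:\sigma$ and the choice of $\Omega'$.

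\emph{Step 2 (The measure $p_j$ concentrates):} Let $t_j=(\delta_j/\eps_j)^{1/3}\to0$. By Lemma \ref{lem:rig}(i),
\[
|\{|R_j-\I|>t_j\}|\le C\sqrt{\delta_j\eps_j}=o(\eps_j),\qquad\int_{\{|R_j-\I|\le t_j\}}|q_j|\dx\le C\sqrt{t_j}\to0 .
\]
The measure $E^su_j$ is carried by a null set. Hence, up to a mass $o(1)$, $|p_j|$ is carried by a compact set of measure $o(\eps_j)$. Moreover, \eqref{calib} gives $\int_Uh_x(p_j)\le\mathcal F_j^{\rm s}$.

Let $v_j$, $g_j$, and $\hat p_j$ be the mollifications of $u_j$, $G_j^s$, and $p_j$ on $U''$, at a scale $o(\eps_j)$ which we choose sufficiently small. Then $e(v_j)=g_j+\hat p_j$, and
\[
v_j\to u\ \text{ in }L^1(U''),\qquad g_j-G_j^s\to0\ \text{ in }L^2(U'').
\]
Furthermore, there are sets $A_j$ such that
\begin{equation}\label{conc}
|A_j|=o(\eps_j),\qquad\int_{U''\setminus A_j}|\hat p_j|\dx\to0,\qquad\int_{U''}h_x(\hat p_j)\dx\le\mathcal F^{\rm s}_j+o(1).
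\end{equation}
The last bound uses Jensen's inequality and \eqref{cont}.

\emph{Step 3 (Truncation):} Let $\mu_j=(|g_j|+|\hat p_j|)\chi_{U''}$, which is bounded in $L^1$. Choose $T_j\to\infty$ with $T_j^2|A_j|/\eps_j\to0$, and let $\zeta_j$ and $w_j$ be given by Lemma \ref{lem:trunc}. Since the fields $\sigma_k$ are divergence-free and $w_j\to u$ in $L^1(U')$,
\begin{equation}\label{work}
\int\Sigma_j:e(w_j)\dx=-\sum_k\int\big(\sigma_k(\tau_{x/\eps_j}\omega)\nabla\chi_k\big)\cdot w_j\dx\ \to\ \sum_k\int\chi_k\,\bar\sigma_k:\mathrm dEu .
\end{equation}
Put $\tilde\Sigma_j=\zeta_j\Sigma_j$. Lemma \ref{lem:trunc}(i),(iii) and the $L^2$ bound on $g_j$ give
\begin{equation}\label{work2}
\int\Sigma_j:e(w_j)\dx=\int\Sigma_j:G_j\dx+\int\tilde\Sigma_j:\hat p_j\dx+o(1).
\end{equation}

\emph{Step 4 (Surface energy):} We claim that
\begin{equation}\label{surf}
\int\tilde\Sigma_j:\hat p_j\dx\le\mathcal F_j^{\rm s}+o(1).
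\end{equation}
Let $L_j=T_j^2/\eps_j$ and $O_j=\{\mathcal M\mu_j>L_j\}$. Then $|O_j|\to0$ and $L_j|A_j|\to0$. By \eqref{whit} and \eqref{conc},
\begin{equation}\label{negl}
\int_{U''\setminus O_j}|\hat p_j|\dx\to0,\qquad\int_{U''\cap O_j}|g_j|\dx\to0 .
\end{equation}
Consider the balls $B_i$ of a Whitney covering of $O_j$ which contain a point $x_i'$ with $\tilde\Sigma_j(x_i')\ne0$. By \eqref{negl},
\[
\int\tilde\Sigma_j:\hat p_j\dx=\sum_i\int\phi_i\,\tilde\Sigma_j:e(v_j)\dx+o(1).
\]

We first show that $r_i=o(\eps_j)$ uniformly in $i$. Let $\ell=\min\{r_i,\eps_j\}$, so that $B_\ell(x_i')\subset O_j$. For $x\in B_\ell(x_i')$ and $r\ge\eps_j$, Lemma \ref{lem:trunc}(ii) gives
\[
\mu_j(B_r(x))\le CT_jr^{d-1}\le L_j|B_r| .
\]
Thus $\mathcal M\mu_j(x)$ exceeds $L_j$ only through balls contained in $B_{2\eps_j}(x_i')$. The weak $(1,1)$ estimate yields
\[
\ell^d\le C\mu_j(B_{2\eps_j}(x_i'))/L_j\le C\eps_j^d/T_j ,
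\]
as desired.

Consequently $2B_i\subset U''$. On $B_i$ we may replace $\tilde\Sigma_j$ and $h_x$ by their values at $x_i'$, with a total error $o(1)$; here we use $|\nabla\tilde\Sigma_j|\le C/\eps_j$ and \eqref{cont}. By Lemma \ref{lem:alg}, the pair $(\tilde\Sigma_j(x_i'),h_{x_i'})$ is admissible in Proposition \ref{prop:band}.

Fix $\eta>0$. The balls with $|A_j\cap2B_i|>\kappa r_i^d$ carry a total mass of at most $CL_j|A_j|/\kappa\to0$. On the others we apply \eqref{band} and sum:
\[
\int\tilde\Sigma_j:\hat p_j\dx\le\int_{U''\cap O_j}h_x(e(v_j))\dx+C\eta+CC_\eta\int_{(U''\cap O_j)\setminus A_j}|e(v_j)|\dx+o(1).
\]
The last integral tends to zero by \eqref{conc} and \eqref{negl}. In the first we use $h_x(e(v_j))\le h_x(\hat p_j)+C|g_j|$, together with \eqref{conc} and \eqref{negl}. As $\eta$ is arbitrary, \eqref{surf} follows.

\emph{Step 5 (Conclusion):} Combining \eqref{bulk}, \eqref{work}, \eqref{work2}, and \eqref{surf}, we find
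\[
\liminf_{j\to\infty}\mathcal F_{\eps_j,\delta_j}[\omega](u_j)\ge\sum_k\Big(\int\chi_k\,\bar\sigma_k:\mathrm dEu-c(\sigma_k)\int\chi_k\dx\Big).
\]
By \eqref{dualS} we have $f_{\rm hom}^\infty(E)=\sup_{\sigma\in\mathcal S}\bar\sigma:E$. Hence, by \cite[Lemma 2.35]{AFP}, the supremum of the right-hand side over all choices of $\sigma_k$ and $\chi_k$ is $\mathcal F_{\rm hom}(u)$.
\end{proof}

\subsection{Recovery sequences}

For $M\in\R^{d\times d}$ let
\[
\Phi(\omega,M)=\inf\Big\{\sum_l\varphi(\omega,\nu_l)|b_l|\colon M=\sum_lb_l\otimes\nu_l,\ \nu_l\in\Sd\Big\}.
\]
This is a norm whose dual unit ball is $\{\sigma\in\R^{d\times d}\colon|\sigma\nu|\le\varphi(\omega,\nu)\text{ for all }\nu\}$. Hence the support function of $K$ at $E$ is $\min\{\Phi(M)\colon M^s=E\}$. The support function of $\{\sigma\ge-m\}$ at $-Z$ is $m\tr Z$ if $Z\ge0$, and $+\infty$ otherwise. Both sets contain $0$ in their interior, so
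\begin{equation}\label{primal}
f_*(E)=\min\big\{\tfrac12\C H:H+\Phi(M)+m\tr Z\colon E=H+M^s-Z,\ Z\ge0\big\}.
\end{equation}
Here $H$ is symmetric, and $H=0$ is imposed if $\gamma>2$. In the next two lemmas, $W$, $\C$, $\varphi$, $\Phi$, $m$, and $f_*$ are evaluated at $\tau_{x/\eps}\omega$.

The first construction is classical \cite{Alb,CF}.

\begin{lemma}[Slips]\label{lem:slip}
Fix $\eps$ and $\delta$. Let $y\in SBV(U;\R^d)$ have bounded gradient, and let $\Pi\in L^\infty(U;\R^{d\times d})$. There are $y_k\in SBV(U;\R^d)$ with $\|y_k-y\|_\infty\to0$ and
\[
\limsup_{k\to\infty}\mathcal E_{\eps,\delta}[\omega](y_k)\le\frac1{\delta^\gamma}\int_UW(\nabla y-\Pi)\dx+\frac1\delta\int_U\Phi(\Pi)\dx+\frac1\delta\int_{J_y}\varphi(\nu_y)|[y]|\dd\Hd .
\]
\end{lemma}

\begin{proof}
By dominated convergence we may assume that $\Pi$ is constant on the cubes of an arbitrarily fine grid. On each cube write $\Pi=\sum_lb_l\otimes\nu_l$, almost optimally for $\Phi$ at the centre. Subtract from $y$ the function $k^{-1}\sum_l\{k\,x\cdot\nu_l\}b_l$, where $\{\cdot\}$ is the fractional part. The gradient becomes $\nabla y-\Pi$.

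The new jumps on the faces of the cubes are $O(1/k)$. In the limit $k\to\infty$, the new jumps inside a cube $D$ cost at most $\delta^{-1}\sum_l|b_l|\int_D\varphi(\nu_l)\dx$. We conclude by ($\varphi$2) and the triangle inequality for the jumps.
\end{proof}

\begin{lemma}[Kink bands]\label{lem:kink}
Let $v\in C^\infty(\overline U;\R^d)$ with $|\nabla v|\le\Gamma$. For small $\delta$ and every $\eps$ there is $u\in SBV(U;\R^d)$ with $\|u-v\|_\infty\le\delta$ and
\[
\mathcal F_{\eps,\delta}[\omega](u)\le\int_Uf_*(e(v))\dx+o(1).
\]
The error tends to zero as $\delta\to0$, uniformly in $\eps$ and $v$ for fixed $\Gamma$.
\end{lemma}

\begin{proof}
Choose measurable minimisers $H,M,Z$ in \eqref{primal} for $E=e(v)(x)$. They are bounded in terms of $\Gamma$. We approximate $Z$ in $L^1$ by bounded positive semidefinite fields which are constant on the cubes of a grid, and absorb the difference into $M$. At the cost of an error $O(\delta)$, we may thus assume that $Z$ is of this form. The matrix $S=\nabla v+Z-H-M$ is skew-symmetric.

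On a cube of the grid write $Z=\sum_{k=1}^dz_k\xi_k\otimes\xi_k$, with $z_k\ge0$ and $(\xi_k)$ orthonormal. Let $s_k$ be a one-periodic Lipschitz function with slope $\delta z_k-2$ on an interval of length $\delta z_k/2$, and slope $\delta z_k$ on the rest of the period. For large $n$ set
\[
y=\id+\delta v+\frac1n\sum_ks_k(n\,x\cdot\xi_k)\,\xi_k .
\]
The jumps of $y$ on the faces of the grid are $O(1/n)$, and
\[
\nabla y=\I+\delta(H+M+S)-2\sum_k\chi_{N_k}\,\xi_k\otimes\xi_k .
\]
Here $N_k$ is a union of parallel bands. As $n\to\infty$, the volume fraction of $N_k$ tends to $\delta z_k/2$, and that of $N_k\cap N_l$ with $k\ne l$ tends to $\delta^2z_kz_l/4$.

Let $\nu_0(x)\in\Sd$ be a measurable choice with $\varphi(\nu_0)=m$. We define $\Pi$ by prescribing $\nabla y-\Pi$ in three regions.

Outside the bands we take $\nabla y-\Pi=\exp(\delta S)+\delta H$. Then $\Pi=\delta M+O(\delta^2)$. By (W1) and (W3), $\delta^{-\gamma}W(\nabla y-\Pi)=\frac12\C H:H+o(1)$. For $\gamma>2$ this term vanishes, because $H=0$.

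At points which lie in $N_k$ and in no other band, we take the rotation
\[
\nabla y-\Pi=(\I-2\xi_k\otimes\xi_k)(\I-2\nu_0\otimes\nu_0).
\]
There $W(\nabla y-\Pi)=0$, and
\[
\Pi=2\big((\I-2\xi_k\otimes\xi_k)\nu_0\big)\otimes\nu_0+O(\delta).
\]
Hence $\Phi(\Pi)\le2m+C\delta$.

On the intersections of bands we take $\nabla y-\Pi=\I$. There $W(\nabla y-\Pi)=0$ and $\Phi(\Pi)\le C$.

For large $n$, the right-hand side in Lemma \ref{lem:slip} is therefore at most
\[
\int_U\Big(\tfrac12\C H:H+\Phi(M)+m\sum_kz_k\Big)\dx+o(1)=\int_Uf_*(e(v))\dx+o(1).
\]
Lemma \ref{lem:slip} now gives the result.
\end{proof}

\begin{proof}[Proof of the $\Gamma$-$\limsup$ inequality]
Every $u\in BD(U)$ has an extension with $|Eu|(\partial U)=0$; see \cite{Tem}. Mollifying and using Jensen's inequality, we find $u_k\in C^\infty(\overline U;\R^d)$ with $u_k\to u$ in $L^1$ and $\limsup_k\mathcal F_{\rm hom}(u_k)\le\mathcal F_{\rm hom}(u)$. Since the $\Gamma$-$\limsup$ is lower semicontinuous, we may assume that $u$ is smooth.

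Given $\eta>0$, choose a finite smooth partition of unity $(\chi_k)$ on $\overline U$, and rational matrices $E_k$ with $|e(u)-E_k|\le\eta$ on $\overline U\cap\supp\chi_k$. Let $\psi_k$ be elements of our minimising sequences which are $\eta$-optimal for $E_k$ in \eqref{fhom}. The functions
\[
v_j=u+\eps_j\sum_k\chi_k\,\psi_k(\tau_{x/\eps_j}\omega)
\]
converge uniformly to $u$ and have uniformly bounded gradients. Since $f_*$ is convex and Lipschitz,
\[
f_*\big(\tau_{x/\eps_j}\omega,e(v_j)\big)\le\sum_k\chi_k\,f_*\big(\tau_{x/\eps_j}\omega,E_k+e(\psi_k)(\tau_{x/\eps_j}\omega)\big)+C\eta+O(\eps_j).
\]
By the choice of $\Omega'$, the integral of the right-hand side has upper limit at most $\mathcal F_{\rm hom}(u)+C\eta$. We apply Lemma \ref{lem:kink} to $v_j$ and let $\eta\to0$. Neither ($\varphi$3) nor a relation between $\eps_j$ and $\delta_j$ was used. This completes the proof of Theorem \ref{th:main}.
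\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:valid}]
If $\varphi$ is constant on $\Sd$, then ($\varphi$3) holds and $K_*=K$. We apply Theorem \ref{th:main} with $\eps=\sqrt\delta$.

Otherwise, since $\varphi$ is a norm, there are $\xi\in\Sd$ and $m'>m$ with $m'|\xi\cdot\nu|\le\varphi(\nu)$ for all $\nu$. Thus $-m'\xi\otimes\xi\in K$, and
\[
f_{\rm lin}^\infty(-\xi\otimes\xi)\ge m'>m=f_*^\infty(-\xi\otimes\xi).
\]
Let $u(x)=-t(x\cdot\xi)\xi$ with $t$ large. The $\Gamma$-$\limsup$ inequality of Theorem \ref{th:main} shows that the $\Gamma$-$\limsup$ of $\mathcal F_\delta$ at $u$ is strictly smaller than $\mathcal F_{\rm lin}(u)$.
\end{proof}

\appendix
\section{Examples \ref{ex:sharp} and \ref{ex:bounded}}\label{app}

Both examples use the same construction. Let $U=(-\frac12,\frac12)^d$, $t>0$, $\ell>0$, and $u=-te_d\chi_{\{x_d>0\}}$. Set $y=x$ for $x_d<-\delta t/4$, and $y=x-\delta te_d$ for $x_d>\delta t/4$. Cut the remaining layer into blocks $\{|x_1-c|<\ell/2\}$, where $c$ runs through a translate of $\ell\Z$. On each block set
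\[
y(x)=\big(2c-x_1,\ x_2,\dots,x_{d-1},\ -x_d-\delta t/2\big).
\]
The map $y$ is piecewise rigid and has no bulk energy. On the two planes $\{x_d=\pm\delta t/4\}$ its jump is at most $\ell$. The interfaces between blocks have normal $e_1$ and total area at most $(\ell^{-1}+1)\delta t/2$, and the jump across them is $2\ell$. If $\ell\le C\delta$, then $(y-\id)/\delta\to u$ in $L^1$.

In Example \ref{ex:sharp}, take $\ell=\eps_j$ and place the interfaces between blocks where $a$ attains its minimum. If $\eps_j\le C_0\delta_j$, the $\Gamma$-$\limsup$ at $u$ is at most
\[
t\min a+2C_0\max a .
\]
The field $\sigma=-a\,e_d\otimes e_d$ is admissible in \eqref{dual}, because $a$ varies only in the direction $e_1$. Hence $\mathcal F_{\rm hom}(u)\ge t\,\E[a]$. This is strictly larger for large $t$.

In Example \ref{ex:bounded}, let $\delta$ denote the displacement scale, which is $\delta^\alpha$ in \cite{DF}. The bulk terms of \cite{DF} vanish on $y$, and the surface term is $\int_{J_y}f([y]/\delta,\nu_y)\dd\Hd$. For $t=2$ and $\ell=\delta/4$ its upper limit is at most
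\[
2\cdot20\cdot\tfrac54+4\cdot\tfrac32=56 .
\]
On the other hand, let $v$ be a piecewise infinitesimal rigid motion which competes in the cell formula of \cite{DF} for the jump $-2e_d$ and the normal $e_d$. Along almost every line parallel to $e_d$, the component $v_d$ is piecewise constant and changes by $2$ in total. The function $s\mapsto\min\{1+s,3\}$ is increasing and subadditive, and $|\mathbb A\nu|\ge20|\nu_d|$. By slicing, the energy of $v$ per unit area is at least $60$. The flat crack attains this value.

\end{document}
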